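\documentclass[11pt,a4paper]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\confer}{{\em cf.}\ }
\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}\nolimits}
\newcommand{\add}{\opname{add}}
\newcommand{\ind}{\opname{ind}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\tr}{\opname{tr}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

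\begin{document}

\title[Gluings and non-degenerate potentials]{On gluings of 2-Calabi-Yau categories and non-degenerate potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the non-degenerate potentials on a quiver in terms of
self-semistable bricks over the Jacobian algebra. We deduce that a
potential is non-degenerate if and only if it is so on each strongly
connected component. For generalized cluster categories, this proves
Fu--Keller's gluing conjecture as far as reachable cluster-tilting
objects are concerned. We remove the reachability restriction for a
class of potentials containing the rigid ones. Finally, we show by an
example that the absence of loops and $2$-cycles on a whole mutation
class of cluster-tilting objects does not imply the existence of a
cluster structure.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{FK}, Fu and Keller interpret the $\mathbf{g}$-vectors and
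$F$-polynomials of \cite{FZ} inside $2$-Calabi-Yau categories. Their
method needs a category which realizes the cluster algebra together
with its coefficients. They conjecture that such a category can be built
from one without coefficients and, more generally, that any two algebraic
$2$-Calabi-Yau realizations can be {\em glued} along any set of arrows
pointing from one to the other (Conjecture~6.1 of \cite{FK}).

As they point out, there is a natural candidate when the two categories
are Amiot's generalized cluster categories \cite{Am}: one joins the two
quivers by the given arrows and adds the two potentials. By the work of
Keller--Liu \cite{KL}, this is essentially the general case in
characteristic $0$, provided that the Calabi-Yau structures are given on
dg enhancements. The difficulty is to show that the candidate has a
cluster structure in the sense of \cite{BIRSc}. This involves two
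questions:
\begin{itemize}
\item[1)] Is the sum of the two potentials non-degenerate? Equivalently,
are the quivers of the reachable cluster-tilting objects free of loops
and $2$-cycles?
\item[2)] What happens at the cluster-tilting objects which are not
reachable?
\end{itemize}

For rigid or generic potentials, a positive answer to 1) follows from
Derksen--Weyman--Zelevinsky's results \cite{DWZ1}. Our main result is
that the answer is always positive, without any genericity or finiteness
assumption (Theorem~\ref{thm:triangular}). We deduce it from a criterion
for non-degeneracy in which the potential is never mutated: a potential
is non-degenerate if and only if the dimension vectors of its
self-semistable bricks stay non negative under tropical mutation
(Theorem~\ref{thm:criterion}). If the quiver has a reddening sequence,
the condition says that there are no such bricks
(Corollary~\ref{cor:reddening}).

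It follows that two generalized cluster categories with non-degenerate
potentials can always be glued, if the axioms of a cluster structure are
imposed on the reachable cluster-tilting objects
(Theorem~\ref{thm:gluing}~a)). These are the objects which correspond to
clusters. In particular, principal coefficients can always be added.

Concerning 2), we show that all cluster-tilting objects behave well when
each of the two potentials spans its own deformation space. In this case
the conjecture holds exactly as stated (Theorem~\ref{thm:gluing}~b)). One
might hope that 2) is a formal consequence of 1) in any generalized
cluster category. It is not. We construct a category of rank $5$ in which
one mutation class of cluster-tilting objects has neither loops nor
$2$-cycles, while another one has a $2$-cycle
(Theorem~\ref{thm:example}).

Self-stability comes from the theory of attractor invariants, \confer
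Kontsevich--Soibelman \cite{KS} and Mozgovoy--Pioline \cite{MP}. The
closest earlier result is due to Mou \cite{Mo}. Starting from a
non-degenerate potential, he determines how the stability scattering
diagram changes under mutation and shows that it equals the cluster
scattering diagram when there is a reddening sequence. We argue in the
opposite direction and follow individual modules rather than numerical
invariants. The use of traces to exclude loops and $2$-cycles goes back to
Lenzing \cite{Le} and to section~8 of \cite{DWZ1}. Our example is built on
Labardini-Fragoso's potential for the Markov quiver \cite{La}. Plamondon
\cite{Pl} observed that its cluster category contains non reachable
cluster-tilting objects, and the wall responsible for this appears in
\cite{Mo}.

We do not settle Conjecture~6.1 of \cite{FK} in its full generality. Two
cases remain open: that of algebraic categories which do not come from a
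potential, and question 2) for gluings not covered by
Theorem~\ref{thm:gluing}~b).

\section{Recollections}

\subsection{Quivers with potential}
Let $k$ be an algebraically closed field. All quivers with potential
$(Q,W)$ are finite and have no loops. We compose paths from left to right.
A {\em module} over $(Q,W)$ is a finite-dimensional nilpotent
representation of $Q$ annihilated by the cyclic derivatives of $W$. Thus
it is a right module over the complete Jacobian algebra $J(Q,W)$. Let
$b_{ij}$ be the number of arrows $i\to j$ minus the number of arrows
$j\to i$. We put $B=(b_{ij})$ and
\[
\langle d,e\rangle=\sum_{i,j} b_{ij}d_ie_j \qquad (d,e\in\Z^{Q_0}).
\]
For modules, we write $\langle L,M\rangle$ for
$\langle\dimv L,\dimv M\rangle$. The simple module at $i$ is denoted by
$S_i$ and its dimension vector by $\varepsilon_i$.

Let $l$ be a vertex which does not lie on a $2$-cycle. The
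{\em premutation} $(\widetilde Q,\widetilde W)$ at $l$ is obtained by adding
an arrow $[ab]$ for each path $ab$ of length two through $l$, by replacing
each arrow $a$ incident with $l$ by an opposite arrow $a^*$, and by putting
$\widetilde W=[W]+\sum [ab]b^*a^*$. The {\em mutation} $\mu_l(Q,W)$ is its
reduced part \cite{DWZ1}. It has the same modules as the premutation, its
matrix is $\mu_l(B)$, and $l$ does not lie on any of its $2$-cycles. Up to
right equivalence, $\mu_l$ is an involution on reduced quivers with
potential. We call $(Q,W)$ {\em non-degenerate} if neither $Q$ nor the
quiver of any iterated mutation has a $2$-cycle. Non-degeneracy is
inherited by restrictions to full subquivers \cite{La}.

\subsection{Cluster variables}\label{ss:variables}
Suppose that $Q$ has no $2$-cycles. By \cite{FZ}, each cluster variable of
the cluster algebra without coefficients associated with $B$ has the form
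\[
z=x^gF(\hat y), \qquad \hat y_j=\prod_i x_i^{b_{ij}},
\]
where $g$ is its $\mathbf{g}$-vector and $F$ its $F$-polynomial. We will
use three facts.
\begin{itemize}
\item[F1)] The coefficients of $F$ are non negative \cite{LS}.
\item[F2)] There is a complex representation $N$ of $Q^{op}$ such that
$F=\sum_e\chi(Gr_e(N))\,y^e$, \confer \cite{DWZ2}.
\item[F3)] Let $I\subset Q_0$, and let $\bar F$ be obtained from $F$ by
putting $y_j=0$ for $j\notin I$. If we put $x_j=1$ for $j\notin I$ in
$x^g\bar F(\hat y)$, we obtain a cluster monomial of the full subquiver
on $I$.
\end{itemize}
Statement F3) is Qin's theorem on freezing operators \cite{Qi}. It can
also be seen as follows. By \cite{GHKK} and Muller's description
\cite{Mu} of the scattering diagram of a full subquiver, the element in
question is the theta function indexed by $g|_I$. By \cite{CL}, this index
is the $\mathbf{g}$-vector of a cluster monomial.

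\subsection{Generalized cluster categories and gluings}\label{ss:gluing}
Let $(Q,W)$ be reduced and Jacobi-finite. The generalized cluster category
$\cc_{Q,W}$ is a $\Hom$-finite algebraic $2$-Calabi-Yau triangulated
category with a cluster-tilting object $T=\bigoplus T_i$ whose endomorphism
algebra is $J(Q,W)$, \confer \cite{Am} \cite{KY}. We orient the quivers of
cluster-tilting objects so that the quiver of $T$ is $Q$. A path from $i$
to $j$ then yields a morphism $T_j\to T_i$. This is opposite to the
convention of \cite{FK}.

Mutation of $T$ at a vertex not lying on a $2$-cycle corresponds to
mutation of $(Q,W)$, \confer \cite{KY} \cite{BIRSm}. Hence $(Q,W)$ is
non-degenerate iff the quivers of the cluster-tilting objects reachable
from $T$ have no loops and no $2$-cycles. In this case, these objects
satisfy the axioms of a cluster structure (Definition~2.1 of \cite{FK}).
The category itself {\em has a cluster structure} iff the quivers of all
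its cluster-tilting objects have no loops and no $2$-cycles \cite{BIRSc}.

A {\em triangular extension} of two quivers $Q^1$ and $Q^2$ is a quiver $Q$
obtained from their disjoint union by adding arrows from vertices of $Q^1$
to vertices of $Q^2$. For $i=1,2$, let $\cc_i$ be a $\Hom$-finite
$2$-Calabi-Yau category with a cluster structure and a cluster-tilting
object whose quiver is $Q^i$. A {\em gluing} with respect to $Q$ is a
$\Hom$-finite $2$-Calabi-Yau category $\cc$ with a cluster-tilting object
$T=T^1\oplus T^2$ such that
\begin{itemize}
\item[G1)] the quiver of $T$ is $Q$, the summand $T^i$ corresponds to
$Q^i$, and $\cc(T^1,T^2)=0$;
\item[G2)] for $\{i,j\}=\{1,2\}$, there is a triangle equivalence
${}^\perp(\Sigma T^j)/(T^j)\to\cc_i$ taking $T^i$ to the given
cluster-tilting object;
\item[G3)] $\cc$ has a cluster structure.
\end{itemize}
Conjecture~6.1 of \cite{FK} predicts that a gluing exists whenever $\cc_1$
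and $\cc_2$ are algebraic.

\subsection{Rigid objects and semistable modules}\label{ss:rigid}
Let $\cc=\cc_{Q,W}$ and $T$ be as above. Put $A=J(Q,W)$ and $n=|Q_0|$, and
write $\bar X$ for the $A$-module $\cc(T,X)$. This functor identifies the
rigid objects of $\cc$ with the $\tau$-rigid pairs of $A$, and indices
$\ind_T(X)\in\Z^n$ with $\mathbf{g}$-vectors \cite{AIR}. A rigid object is
determined by its index, and the indices of the indecomposable summands of
a cluster-tilting object form a basis of $\Z^n$, \confer \cite{DK}. The
{\em open cone} of a basic rigid object $U$ consists of the linear
combinations with strictly positive coefficients of the indices of its
indecomposable summands. We denote the number of these summands by $|U|$.

Let $\theta\in\R^n$. A module $M$ is {\em $\theta$-semistable} if
$\theta\cdot\dimv M=0$ and $\theta\cdot\dimv L\leq 0$ for each submodule
$L$. Let $\Omega(A)$ be the set of those $\theta$ for which no non zero
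module is $\theta$-semistable.
\begin{itemize}
\item[S1)] For all $\theta$ in the open cone of $U$, the
$\theta$-semistable modules form the same abelian category $\cw_U$, the
$\tau$-perpendicular category of $U$. It has $n-|U|$ simple objects
\cite{BST} \cite{Yu}.
\item[S2)] The connected components of the interior of $\Omega(A)$ are the
open cones of the cluster-tilting objects \cite{As}.
\item[S3)] Let $U\oplus X$ be the Bongartz completion of $U$ and
$A_U=\End_\cc(X)/(U)$. Then $\Hom_A(\bar X,?)$ is an exact equivalence
$\cw_U\to\mod A_U$, \confer \cite{Ja}. If $P_1\to P_0$ is a minimal
projective presentation of $\bar X$ and $M\in\cw_U$, the sequence
\begin{equation}\label{eq:presentation}
0\to\Hom_A(\bar X,M)\to\Hom_A(P_0,M)\to\Hom_A(P_1,M)\to 0
\end{equation}
is exact, because $\Hom_A(M,\tau\bar X)=0$.
\end{itemize}
The algebra $A_U$ is the endomorphism algebra of a cluster-tilting object
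in the Calabi-Yau reduction ${}^\perp(\Sigma U)/(U)$ of \cite{IYo}. Suppose
that $|U|=n-2$ and that the quiver of $A_U$ is acyclic. By \cite{KR2}, the
reduction is then the cluster category of this quiver. From the description
of such categories in \cite{BMRRT}, we obtain:
\begin{itemize}
\item[S4)] In this situation, the cluster-tilting objects containing $U$
are linked by mutations, and the full subquiver on the two summands not
in $U$ is acyclic for each of them.
\end{itemize}

\section{Self-semistable bricks and non-degeneracy}

\subsection{Mutation of self-semistable bricks}
In this section, Jacobian algebras may be infinite-dimensional.

\begin{definition}
A {\em self-semistable brick} of $(Q,W)$ is a non simple module $M$ such
that $\End(M)=k$ and $\langle L,M\rangle\geq 0$ for each submodule $L$
of $M$.
\end{definition}

The last condition also says that $\langle L',M\rangle\leq 0$ for each
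quotient $L'$ of $M$. Hence the notion is preserved by the duality between
modules over $(Q,W)$ and over its opposite. The following observation is in
the spirit of Lemma~3.8 of \cite{MP}.

\begin{lemma}\label{lem:support}
The full subquiver on the support of a self-semistable brick is strongly
connected and has at least two vertices.
\end{lemma}

\begin{proof}
Let $M$ be the brick and $d=\dimv M$. A brick supported at one vertex is
simple, since there are no loops. Suppose that the support is the disjoint
union of non empty sets $I$ and $I'$ without arrows from $I$ to $I'$. Then
the restriction $L$ of $M$ to $I$ is a submodule, and
\[
0\leq\langle L,M\rangle=\langle L,M/L\rangle=-\sum d_jd_i ,
\]
where the sum ranges over the arrows $j\to i$ from $I'$ to $I$. So there
are no such arrows either, and $M$ is decomposable. This is impossible.
\end{proof}

For $d\in\Z^{Q_0}$, we define the {\em tropical mutation}
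$\mu_l(B,d)=(\mu_l(B),d')$ by $d'_i=d_i$ for $i\neq l$ and
\begin{equation}\label{eq:tropical}
d'_l=\min(d_\inn,d_\out)-d_l,\quad\mbox{where }
d_\inn=\sum_i[b_{il}]_+d_i,\quad d_\out=\sum_i[b_{li}]_+d_i.
\end{equation}
Here $[b]_+=\max(b,0)$. This operation is an involution.

\begin{proposition}\label{prop:mutation}
Suppose that $l$ does not lie on a $2$-cycle of $Q$. If $(Q,W)$ has a
self-semistable brick of dimension vector $d$, then $\mu_l(Q,W)$ has one
of dimension vector $d'$.
\end{proposition}

\begin{proof}
Let $M$ be the brick. As in section~10 of \cite{DWZ1}, put
$M_\inn=\bigoplus_{a:i\to l}M_i$ and $M_\out=\bigoplus_{b:l\to j}M_j$ and
consider the maps
\[
M_\inn\xrightarrow{\ \phi\ }M_l\xrightarrow{\ \psi\ }M_\out
\xrightarrow{\ \gamma\ }M_\inn .
\]
The first two are given by the arrows, and the components of $\gamma$ are
given by the $\partial_{[ab]}[W]$. We have $\phi\circ\gamma=0$ and
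$\gamma\circ\psi=0$.

We have $\langle S_l,M\rangle=d_\out-d_\inn$. If this number is positive,
$S_l$ is not a quotient of $M$. If it is negative, $S_l$ is not a submodule.
In any case, $S_l$ cannot be both, since $M$ is a non simple brick. Up to
duality, we may therefore assume that
\[
d_\out\geq d_\inn \mbox{ and $\phi$ is surjective.}
\]

We apply a reflection functor of \cite{BIRSm}. Put $M'_i=M_i$ for $i\neq l$
and $M'_l=\ker\phi$. Let the arrows $[ab]$ act by $\psi\circ\phi$, the
arrows $a^*$ by the inclusion $\iota:M'_l\to M_\inn$, the arrows $b^*$ by
$-\gamma:M_\out\to M'_l$, and the other arrows as on $M$. The cyclic
derivatives of $\widetilde W$ with respect to $[ab]$ vanish by construction.
Those with respect to $a^*$ and $b^*$ vanish because
$\gamma\circ\psi\circ\phi=0$ and $\psi\circ\phi\circ\iota=0$, and the
remaining ones act as on $M$. The representation $M'$ is nilpotent, because
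$[ab]$ and $b^*a^*$ act like elements of the arrow ideal of $Q$. Thus $M'$
is a module over $(\widetilde Q,\widetilde W)$, and its dimension vector
is $d'$.

An endomorphism of $M'$ is determined by its components at the vertices
$i\neq l$. These preserve $\ker\phi$ and commute with $\psi\circ\phi$.
Since $\phi$ is surjective, they extend to an endomorphism of $M$. Hence
$\End(M')=k$. By Lemma~\ref{lem:support} and the assumption on $l$, the
support of $M$ contains at least two vertices other than $l$. So $M'$ is
not simple.

It remains to check the inequalities. Let $\langle\ ,\ \rangle'$ be the
form of $\widetilde Q$, and $\langle\ ,\ \rangle_0$ the contribution of the
arrows of $Q$ not incident with $l$. With $e_\inn$ and $e_\out$ always
computed in $Q$, we have
\begin{align*}
\langle e,f\rangle&=\langle e,f\rangle_0+e_l(f_\out-f_\inn)-f_l(e_\out-e_\inn),\\
\langle e,f\rangle'&=\langle e,f\rangle_0+e_\inn f_\out-e_\out f_\inn
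-e_l(f_\out-f_\inn)+f_l(e_\out-e_\inn).
\end{align*}
Let $\rho$ be the linear map which replaces $e_l$ by $e_\inn-e_l$ and fixes
the other coordinates. The formulas show that
$\langle\rho e,\rho f\rangle'=\langle e,f\rangle$, and we have $d'=\rho d$.
Let $L'$ be a submodule of $M'$. Putting $L_i=L'_i$ for $i\neq l$ and
$L_l=\phi(L_\inn)$, we obtain a submodule $L$ of $M$. Since
$L'_l\subset L_\inn\cap\ker\phi$, we have
$\dimv L'=\rho(\dimv L)-c\,\varepsilon_l$ for some $c\geq 0$. Therefore
\[
\langle L',M'\rangle'=\langle L,M\rangle+c\,(d_\out-d_\inn)\geq 0. \qedhere
\]
\end{proof}

\subsection{A criterion for non-degeneracy}
Suppose that $Q$ has no $2$-cycles. We call a vector $d$ {\em persistent}
for $Q$ if $d$ and all its iterated tropical mutations have non negative
coordinates. This condition does not involve a potential.

\begin{theorem}\label{thm:criterion}
A potential $W$ on $Q$ is non-degenerate iff the dimension vector of each
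self-semistable brick of $(Q,W)$ is persistent.
\end{theorem}

\begin{proof}
If $W$ is non-degenerate, Proposition~\ref{prop:mutation} applies along
every sequence of mutations. So each iterated tropical mutation of the
dimension vector of a self-semistable brick is again a dimension vector.

Suppose that $W$ is degenerate. Choose a shortest sequence of mutations
leading to a quiver with potential $(Q',W')$ which has a $2$-cycle, say
between $i$ and $j$. Let $B'$ be its matrix. After exchanging $i$ and $j$
if necessary, we have $b'_{ij}\leq 0$. Let $M'$ be the representation of
dimension vector $\varepsilon_i+\varepsilon_j$ on which one arrow $i\to j$
acts by $1$ and all other arrows by $0$. It is a module, because $W'$ is
reduced. Its only non trivial submodule is $S_j$, and
$\langle S_j,M'\rangle=b'_{ji}\geq 0$. So $M'$ is a self-semistable brick.

Now we run through the sequence backwards. At no step does the mutation
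vertex lie on a $2$-cycle. By Proposition~\ref{prop:mutation}, we obtain a
self-semistable brick $M$ of $(Q,W)$ such that $(B,\dimv M)$ mutates to
$(B',\varepsilon_i+\varepsilon_j)$. One of $[b'_{ij}]_+$ and $[b'_{ji}]_+$
vanishes. So a further tropical mutation at $i$ produces the coordinate
$-1$, and $\dimv M$ is not persistent.
\end{proof}

For a non zero Laurent polynomial $z$, let $\nu_d(z)$ be the minimum of
$d\cdot p$ over the monomials $x^p$ of $z$. By F1), the map $\nu_d$
transforms the exchange relations into \eqref{eq:tropical}. Thus $d$ is
persistent iff $\nu_d(z)\geq 0$ for each cluster variable $z$. In the
notation of section~\ref{ss:variables}, we have
\begin{equation}\label{eq:valuation}
\nu_d(z)=d\cdot g+\min\{\langle d,e\rangle \mid y^e \mbox{ occurs in } F\}.
\end{equation}

\begin{corollary}\label{cor:reddening}
Suppose that $Q$ has a reddening sequence. Then $(Q,W)$ is non-degenerate
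iff it has no self-semistable brick.
\end{corollary}

\begin{proof}
For each $i$, there is a cluster variable $z$ with $\mathbf{g}$-vector
$-\varepsilon_i$. Its $F$-polynomial has constant term $1$, so that
$\nu_d(z)\leq -d_i$. Hence the only persistent vector is $0$.
\end{proof}

\subsection{Triangular extensions}

\begin{lemma}\label{lem:persistent}
Let $Q$ be a triangular extension of two quivers without $2$-cycles. If $d$
is persistent for one of them, its extension by zero is persistent for $Q$.
\end{lemma}

\begin{proof}
Let $I$ be the vertex set of the quiver in question and $I'$ its
complement. Persistence is not affected by reversing all arrows. So we may
assume that there are no arrows from $I'$ to $I$. Since $d\geq 0$, we then
have $\langle d,\varepsilon_j\rangle\geq 0$ for $j\in I'$.

For any complex representation $N$, the Newton polytope of
$\sum_e\chi(Gr_e(N))y^e$ is the convex hull of the dimension vectors of the
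subrepresentations of $N$. Indeed, suppose that $L$ and $L'$ have the same
dimension vector $e$ and that $e$ is a vertex of this convex hull. From
$\dimv(L+L')+\dimv(L\cap L')=2e$ we get $L=L'$, so that $y^e$ has
coefficient $1$.

Let $z=x^gF(\hat y)$ be a cluster variable and $N$ as in F2). As $Q^{op}$
has no arrows from $I$ to $I'$, the restriction $L|_I$ of a
subrepresentation $L\subset N$ is again a subrepresentation. Moreover
$\langle d,\dimv L|_I\rangle\leq\langle d,\dimv L\rangle$. So
\eqref{eq:valuation} yields
\[
\nu_d(z)=d\cdot g+\min_{L\subset N}\langle d,\dimv L\rangle
=d\cdot g+\min_{L\subset N|_I}\langle d,\dimv L\rangle .
\]
The polynomial $\bar F$ of F3) equals $\sum_e\chi(Gr_e(N|_I))y^e$, and $d$
vanishes on $I'$. Hence the right hand side is the value of $\nu_d$ on the
cluster monomial given by F3). It is non negative by assumption.
\end{proof}

\begin{theorem}\label{thm:triangular}
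\begin{itemize}
\item[a)] Let $Q$ be a triangular extension of $Q^1$ and $Q^2$, and let
$W_i$ be a potential on $Q^i$. Then $(Q,W_1+W_2)$ is non-degenerate iff
$(Q^1,W_1)$ and $(Q^2,W_2)$ are non-degenerate.
\item[b)] A quiver with potential is non-degenerate iff its restriction to
each strongly connected component is non-degenerate.
\end{itemize}
\end{theorem}

\begin{proof}
a) The condition is necessary by \cite{La}. Suppose that it holds, and let
$M$ be a self-semistable brick of $(Q,W_1+W_2)$. By Lemma~\ref{lem:support},
it is supported on one of the $Q^i$. It is then a self-semistable brick of
$(Q^i,W_i)$. By Theorem~\ref{thm:criterion}, its dimension vector is
persistent for $Q^i$. By Lemma~\ref{lem:persistent}, it is persistent for
$Q$. We conclude by applying Theorem~\ref{thm:criterion} to $Q$.

b) A quiver which is not strongly connected is a triangular extension of
two smaller ones. So the claim follows from a) by induction.
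\end{proof}

\section{Traces and gluings}

\subsection{Traces}
We use the notation of section~\ref{ss:rigid}. A {\em small family} is a
module $M$ endowed with a commuting action of one of the algebras
\[
R=k[s]/(s^2) \quad\mbox{or}\quad R=k[s,t]/(s^2,t^2)
\]
for which $M$ is free over $R$. Each $c\in A$ has a trace
$\tr_R(c\,|\,M)\in R$. We call $M$ {\em traceless} if this trace vanishes
for each oriented cycle $c$ of positive length.

\begin{proposition}\label{prop:trace}
Let $U$ be a basic rigid object with $|U|=n-2$. If each small family whose
underlying module lies in $\cw_U$ is traceless, then the quiver of $A_U$ is
acyclic.
\end{proposition}

\begin{proof}
Suppose that it is not. We first construct a small family $L$ of
$A_U$-modules and an element $f\in A_U$ with $\tr_R(f\,|\,L)\notin k$.

If there is a loop $f$, we place $R=k[s]/(s^2)$ at its vertex, let $f$ act
by $s$ and all other arrows by $0$. Its trace is $s$.

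If there is no loop, there are arrows $p$ and $q$ in opposite directions
between the two vertices. Since $A_U$ is $2$-Calabi-Yau tilted, we have
$\dim\Ext^2(S,S)\leq\dim\Ext^1(S,S)=0$ for both simple modules $S$, by
\cite{KR1}. So the ideal of relations is generated by combinations of paths
joining distinct vertices. These paths have odd length, which is therefore
at least $3$. We place $R=k[s,t]/(s^2,t^2)$ at both vertices, let $p$ act by
$s$, $q$ by $t$ and all other arrows by $0$. The relations hold, and $f=pq$
has trace $st$.

Let $G:\mod A_U\to\cw_U$ be a quasi-inverse of the equivalence S3) and
$M=G(L)$. For finite-dimensional $R$-modules $V$, we have
$M\otimes_RV\cong G(L\otimes_RV)$. This is exact in $V$, so $M$ is free over
$R$. Thus $M$ is a small family in $\cw_U$. It is traceless by assumption,
so $\tr_R(c\,|\,M)\in k$ for all $c\in A$.

Represent $f$ by an endomorphism of $\bar X$ and lift it to endomorphisms
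$f_0$ of $P_0$ and $f_1$ of $P_1$. The sequence \eqref{eq:presentation}
consists of free $R$-modules and its first term is $L$. Hence
\[
\tr_R(f\,|\,L)=\tr_R(f_0\,|\,\Hom_A(P_0,M))-\tr_R(f_1\,|\,\Hom_A(P_1,M)).
\]
If we write $f_0$ and $f_1$ as matrices over $A$, each term on the right is
the trace on $M$ of the sum of the diagonal entries. So both terms lie in
$k$, a contradiction.
\end{proof}

Recall from \cite{DWZ1} that the {\em deformation space} of a Jacobi-finite
quiver with potential is the span of the cycles of positive length in
$A/[A,A]$, and that $W$ is {\em rigid} if this space vanishes. We call $W$
{\em almost rigid} if the deformation space is spanned by the class of $W$.

\begin{lemma}\label{lem:traceless}
If $W$ is almost rigid, each small family is traceless.
\end{lemma}

\begin{proof}
It suffices to show that $h=\tr_R(W\,|\,M)$ vanishes. Choose $R$-bases, so
that each arrow $a$ acts by a matrix $M_a$. In the module of K\"ahler
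differentials of $R$ over $k$, we have
\[
dh=\sum_a\tr\big(dM_a\cdot M_{\partial_aW}\big)=0 .
\]
For both choices of $R$, the kernel of $d$ is $k$, since $ds$, $dt$ and
$t\,ds+s\,dt$ are linearly independent over $k$. Moreover $h$ lies in the
maximal ideal of $R$, because $W$ acts nilpotently. So $h=0$.
\end{proof}

\subsection{The gluing theorem}

\begin{theorem}\label{thm:gluing}
Let $(Q^1,W_1)$ and $(Q^2,W_2)$ be Jacobi-finite and non-degenerate. Let
$Q$ be any triangular extension of $Q^1$ and $Q^2$, and put $W=W_1+W_2$.
\begin{itemize}
\item[a)] The pair $(Q,W)$ is Jacobi-finite, and $\cc=\cc_{Q,W}$ satisfies
G1) and G2) with $\cc_i=\cc_{Q^i,W_i}$. The cluster-tilting objects
reachable from $T$ satisfy the axioms of a cluster structure.
\item[b)] Suppose moreover that the restriction of $W$ to each strongly
connected component is almost rigid. Then $\cc$ satisfies G3), so that it
is a gluing in the sense of \cite{FK}.
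\end{itemize}
\end{theorem}

\begin{proof}
a) A path of $Q$ contains at most one of the new arrows, and these do not
occur in $W$. Hence $J(Q,W)$ is finite-dimensional. There is no path from
$Q^2$ to $Q^1$, which gives G1). The Calabi-Yau reduction of $\cc_{Q,W}$ at
a summand of $T$ is the generalized cluster category obtained by deleting
the corresponding vertices, \confer section~7 of \cite{Ke} and \cite{IYa}.
This gives G2). The last assertion follows from
Theorem~\ref{thm:triangular} and section~\ref{ss:gluing}.

b) A small family over $(Q,W)$ restricts to a small family over each
strongly connected component, and each cycle lies in such a component. By
Lemma~\ref{lem:traceless}, all small families are traceless. Now consider
two vertices of the quiver of an arbitrary cluster-tilting object, and let
$U$ be the sum of the other summands. By Proposition~\ref{prop:trace} and
S4), the full subquiver on these two vertices is acyclic.
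\end{proof}

If we take for $Q^2$ a quiver without arrows and join its vertices
bijectively to those of $Q^1$, we obtain the principal gluings whose
existence is assumed in section~6.6 of \cite{FK}, with the cluster
structure understood as in a) or b).

\section{A counterexample}

In this section, $k=\C$. Let $Q'$ be the quiver
\[
\xymatrix@R=0.9cm@C=1.8cm{
u\ar[dr]^{\alpha}\ar@<-0.6ex>[dd]_{a} & & 2\ar@{=>}[dd]^{x_2,\,y_2}\\
 & 1\ar[dl]^{\beta}\ar@{=>}[ur]^{x_1,\,y_1} & \\
v\ar@<-0.6ex>[uu]_{b} & & 3\ar@{=>}[ul]^{x_3,\,y_3}
}
\]
and consider the potentials
\[
W=x_1x_2x_3+y_1y_2y_3-x_1y_2x_3y_1x_2y_3,\qquad
W'=W+\alpha\beta b-\tfrac12\,abab .
\]

\begin{theorem}\label{thm:example}
The pair $(Q',W')$ is Jacobi-finite. The category $\cc_{Q',W'}$ contains a
cluster-tilting object $Y$ such that no cluster-tilting object reachable
from $Y$ has a loop or a $2$-cycle in its quiver. Nevertheless,
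$\cc_{Q',W'}$ does not have a cluster structure.
\end{theorem}

The last assertion is clear, since $W'$ is reduced and $Q'$ has a
$2$-cycle. For the others, we compare $(Q',W')$ with $(Q,W)$, where $Q$ is
obtained from $Q'$ by deleting $a$ and $b$. Put $A=J(Q,W)$ and
$A'=J(Q',W')$. For $\theta\in\R^5$, we write
\[
\delta(\theta)=\theta_1+\theta_2+\theta_3,\qquad w(\theta)=\theta_u+\theta_v .
\]

\subsection{The two algebras}
Put $x=\sum x_i$ and $y=\sum y_i$. The cyclic derivatives of $W$ yield
$x^2=yxyxy$ and $y^2=xyxyx$. Hence $x^2y=yxy\,(x^2y)\,xyx$, so that
$x^2y=0$ in the complete Jacobian algebra. By symmetry, $yx^2$, $y^2x$ and
$xy^2$ vanish as well. Moreover
\[
x^3=(xy)^3=(yx)^3=y^3,\qquad x^4=y^4=0 .
\]
It follows that all paths of length $7$ in $x$ and $y$ vanish, so $A$ is
finite-dimensional. It also follows that each cycle of $Q$ of positive
length has class $0$ or $[x_1x_2x_3]$ in $A/[A,A]$, and that
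$[W]=[x_1x_2x_3]$. Thus $W$ is almost rigid.

In $A'$, the same relations hold, together with
\begin{equation}\label{eq:relations}
\beta b=0,\qquad b\alpha=0,\qquad bab=0,\qquad \alpha\beta=aba .
\end{equation}
A path containing $b$ vanishes unless it is one of $b$, $ab$, $ba$, $aba$.
So $A'$ is finite-dimensional.

\begin{lemma}\label{lem:comparison}
Let $\theta\in\R^5$.
\begin{itemize}
\item[a)] If $w(\theta)=0$, then $\theta\notin\Omega(A')$.
\item[b)] If $w(\theta)>0$, then $b$ acts by zero on each
$\theta$-semistable $A'$-module.
\item[c)] If $w(\theta)>0$, then $\theta\in\Omega(A)$ iff
$\theta\in\Omega(A')$.
\end{itemize}
\end{lemma}

\begin{proof}
a) One of the two-dimensional modules given by the arrows $a$ and $b$ is
$\theta$-semistable.

b) Let $M$ be $\theta$-semistable. We claim that $\alpha$ acts injectively
or $M_v=0$. Since $b\alpha=0$, this implies the assertion.

Suppose that $\theta_u>0$ and that $m\alpha=0$ for some non zero
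$m\in M_u$. By \eqref{eq:relations}, the element $mab$ is annihilated by
$\alpha$ and $a$. If it is non zero, it spans a copy of $S_u$. Otherwise,
$m$ generates a submodule of dimension vector $\varepsilon_u$ or
$\varepsilon_u+\varepsilon_v$. Each case contradicts semistability.

Suppose that $\theta_u\leq 0$, so that $\theta_v>0$, and let $m\in M_v$ be
non zero. If $mba\neq 0$, it spans a copy of $S_v$. Otherwise, $m$ generates
a submodule of dimension vector $\varepsilon_v$ or
$\varepsilon_u+\varepsilon_v$. Again this is impossible.

c) Let $\widetilde A$ be the Jacobian algebra of $W$ on the quiver obtained
from $Q$ by adding the arrow $a$. It is finite-dimensional. For
$\lambda\in\C$, let $A_\lambda$ be its quotient by $\alpha\beta-\lambda a$.
Then $A_0=A'/(b)$ and $A_\lambda\cong A$ for $\lambda\neq 0$.

Let $M$ be a non zero $\theta$-semistable $A'$-module. By b), it is an
$A_0$-module. By the claim in b), there is a linear map $\eta:M_1\to M_v$
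such that $\alpha$ followed by $\eta$ is the action of $a$. Replacing the
action of $\beta$ by $\beta+\lambda\eta$, we obtain an $A_\lambda$-module.
Since semistability is an open condition, it is $\theta$-semistable for
almost all $\lambda$.

Conversely, suppose that $A$ has a $\theta$-semistable module of dimension
vector $d\neq 0$. We may replace $\theta$ by an integral vector with the
same signs on all vectors $0\leq e\leq d$. Let $V$ be the variety of
$\theta$-semistable $\widetilde A$-modules of dimension vector $d$. By
\cite{Ki}, it has a good quotient $\mathcal M$, which is projective. The
equation $\alpha\beta=\lambda a$ defines a closed invariant subset of
$V\times\C$. Its image in $\mathcal M\times\C$ is closed, and hence so is its
image in $\C$. The latter contains all $\lambda\neq 0$, so it contains $0$.
Thus $A_0$, and hence $A'$, has a non zero $\theta$-semistable module.
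\end{proof}

\subsection{A mutation class contained in a half-space}
We now work in $\cc=\cc_{Q,W}$, with its canonical cluster-tilting object
$T$. For an object $X$, we write $\delta(X)$ and $w(X)$ for the values of
$\delta$ and $w$ on $\ind_T(X)$. For $i=1,2,3$, let $Z_i$ be the cone of a
minimal left $\add(T_u\oplus T_v)$-approximation of $T_i$. By \cite{IYo},
\[
Z=Z_1\oplus Z_2\oplus Z_3\oplus T_u\oplus T_v
\]
is a cluster-tilting object. Let $\Gamma$ be the set of cluster-tilting
objects reachable from $Z$.

\begin{lemma}\label{lem:delta}
We have $\delta(X)\leq 0$ for each summand $X$ of an object of $\Gamma$.
\end{lemma}

\begin{proof}
This holds for $Z$, since $\delta(Z_i)=-1$. Let $\delta(\theta)=0$. There is
an $i\in\Z/3$ with $\theta_i\geq 0$ and $\theta_i+\theta_{i+1}\geq 0$. The
two uniserial modules given by the paths $x_iy_{i+1}$ and $y_ix_{i+1}$ are
then $\theta$-semistable. They are not isomorphic, and they are stable if
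$\theta_1\theta_2\theta_3\neq 0$.

By S1), the hyperplane $\delta=0$ therefore does not meet the open cone of
any cluster-tilting object. Nor does it contain the cone of a rigid object
$U$ with $|U|=4$, because $\cw_U$ has only one simple object. So no mutation
crosses this hyperplane.
\end{proof}

\begin{lemma}\label{lem:weight}
For each object of $\Gamma$, the function $w$ is non negative on all five
indecomposable summands and positive on at least three of them.
\end{lemma}

\begin{proof}
Mutation of $T$ at $v$ replaces $T_v$ by an object $T_v^*$ of index
$\varepsilon_1-\varepsilon_v$ and reverses the arrow $\beta$. The
endomorphism algebra of $\mu_v(T)$ thus has an automorphism exchanging the
two sources $u$ and $v$. Through the bijection with $\tau$-rigid pairs, it
induces a permutation $\sigma$ of the rigid objects of $\cc$. This
permutation is compatible with direct sums and mutations, and it exchanges
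the coordinates $u$ and $v$ of indices with respect to $\mu_v(T)$.

If $X$ is rigid and $g=\ind_T(X)$, these two coordinates are $g_u$ and
$-g_v$, by the transformation rule of \cite{DK}. Since rigid objects are
determined by their indices, we have $\sigma X\cong X$ whenever $w(X)=0$.

The object $\sigma Z$ has the summand $\sigma T_u=T_v^*$, and
$\delta(T_v^*)=1$. By Lemma~\ref{lem:delta}, it does not lie in $\Gamma$.
So the mutation classes $\Gamma$ and $\sigma\Gamma$ are disjoint.

Let $Z'\in\Gamma$. If $w$ took both signs on its summands, there would be an
object $X$ with $\add X=\add Z'$ and $w(X)=0$. We would get
$\sigma Z'\cong Z'$, which is impossible. Suppose that $w$ vanishes on three
indecomposable summands of $Z'$, with sum $U$. Then $\sigma Z'$ also
contains $U$. The quiver of $A_U$ is acyclic by Lemma~\ref{lem:traceless}
and Proposition~\ref{prop:trace}. By S4), we get $\sigma Z'\in\Gamma$, which
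is again impossible.

Thus $w$ is non zero on at least three summands of $Z'$ and has the same
sign on all of these. A mutation keeps at least two of them, so the sign is
constant on $\Gamma$. It is positive because $w(T_u)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}}
Let $H$ be the open half-space $w>0$. By Lemma~\ref{lem:weight} and S2), the
open cone of each object of $\Gamma$ is a connected component of the
interior of $\Omega(A)\cap H$. By Lemma~\ref{lem:comparison} a) and c), it is
also a connected component of the interior of $\Omega(A')$. By S2), it is
the open cone of a cluster-tilting object of $\cc'=\cc_{Q',W'}$. Let
$\Gamma'$ be the set of the objects obtained in this way. Two
cluster-tilting objects are linked by a mutation iff their cones have four
extremal rays in common, and each has exactly five mutations. So $\Gamma'$
is a full mutation class in $\cc'$. We take for $Y$ any of its objects.

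Let $Y'\in\Gamma'$. Choose two of its indecomposable summands and let $U$ be
the sum of the other three. By Lemma~\ref{lem:weight}, the index $\theta$ of
$U$ satisfies $w(\theta)>0$. Let $M$ be a small family in $\cw_U$. By S1)
and Lemma~\ref{lem:comparison}~b), the arrow $b$ acts by zero on $M$. So
every cycle containing $b$ has trace zero. The other cycles lie in $Q$, and
the restriction of $M$ to $Q$ is a small family over $(Q,W)$. Their traces
vanish by Lemma~\ref{lem:traceless}. Hence $M$ is traceless.

By Proposition~\ref{prop:trace} and S4), the full subquiver of the quiver of
$Y'$ on the two chosen vertices is acyclic. Since these were arbitrary, the
quiver of $Y'$ has no loops and no $2$-cycles. \qed

\begin{thebibliography}{99}

\bibitem{AIR} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014).

\bibitem{Am} C.~Amiot, \emph{Cluster categories for algebras of global dimension $2$ and quivers with potential}, Ann. Inst. Fourier \textbf{59} (2009).

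\bibitem{As} S.~Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. \textbf{381} (2021).

\bibitem{BST} T.~Br\"ustle, D.~Smith and H.~Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. \textbf{354} (2019).

\bibitem{BIRSc} A.~B.~Buan, O.~Iyama, I.~Reiten and J.~Scott, \emph{Cluster structures for $2$-Calabi-Yau categories and unipotent groups}, Compos. Math. \textbf{145} (2009).

\bibitem{BIRSm} A.~B.~Buan, O.~Iyama, I.~Reiten and D.~Smith, \emph{Mutation of cluster-tilting objects and potentials}, Amer. J. Math. \textbf{133} (2011).

\bibitem{BMRRT} A.~B.~Buan, R.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204} (2006).

\bibitem{CL} P.~Cao and F.~Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. \textbf{377} (2020).

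\bibitem{DK} R.~Dehy and B.~Keller, \emph{On the combinatorics of rigid objects in $2$-Calabi-Yau categories}, Int. Math. Res. Not. (2008).

\bibitem{DWZ1} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. \textbf{14} (2008).

\bibitem{DWZ2} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007).

\bibitem{FK} C.~Fu and B.~Keller, \emph{On cluster algebras with coefficients and $2$-Calabi-Yau categories}, Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

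\bibitem{IYa} O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi-Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem{IYo} O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories and rigid Cohen-Macaulay modules}, Invent. Math. \textbf{172} (2008).

\bibitem{Ja} G.~Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015).

\bibitem{Ke} B.~Keller, \emph{Deformed Calabi-Yau completions}, J. reine angew. Math. \textbf{654} (2011).

\bibitem{KL} B.~Keller and J.~Liu, \emph{On Amiot's conjecture}, arXiv:2311.06538.

\bibitem{KR1} B.~Keller and I.~Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi-Yau}, Adv. Math. \textbf{211} (2007).

\bibitem{KR2} B.~Keller and I.~Reiten, \emph{Acyclic Calabi-Yau categories}, Compos. Math. \textbf{144} (2008).

\bibitem{KY} B.~Keller and D.~Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. \textbf{226} (2011).

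\bibitem{Ki} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994).

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Wall-crossing structures in Donaldson-Thomas invariants, integrable systems and mirror symmetry}, in: Homological mirror symmetry and tropical geometry, Springer, 2014.

\bibitem{La} D.~Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces}, Proc. London Math. Soc. \textbf{98} (2009).

\bibitem{LS} K.~Lee and R.~Schiffler, \emph{Positivity for cluster algebras}, Ann. of Math. \textbf{182} (2015).

\bibitem{Le} H.~Lenzing, \emph{Nilpotente Elemente in Ringen von endlicher globaler Dimension}, Math. Z. \textbf{108} (1969).

\bibitem{Mo} L.~Mou, \emph{Scattering diagrams of quivers with potentials and mutations}, arXiv:1910.13714.

\bibitem{MP} S.~Mozgovoy and B.~Pioline, \emph{Attractor invariants, brane tilings and crystals}, arXiv:2012.14358.

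\bibitem{Mu} G.~Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. \textbf{23} (2016).

\bibitem{Pl} P.-G.~Plamondon, \emph{Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. (2013).

\bibitem{Qi} F.~Qin, \emph{Applications of the freezing operators on cluster algebras}, preprint, 2024.

\bibitem{Yu} T.~Yurikusa, \emph{Wide subcategories are semistable}, Doc. Math. \textbf{23} (2018).

\end{thebibliography}

\end{document}
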